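\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Greedy nonrepetitive list coloring\\ of trees of bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of the vertices of a graph is \emph{nonrepetitive} if the colors along a path never form a block written twice in a row. G\k{a}gol, Joret, Kozik, and Micek proved that trees of pathwidth $k$ can be nonrepetitively colored from arbitrary lists whose size depends only on $k$. Their proof iterates an entropy compression argument and gives a doubly exponential bound. We give a short, self-contained proof that colors the tree in a single greedy pass. It shows that lists of size $12k+8$ suffice, which is optimal up to a constant factor.
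\end{abstract}

\section{Introduction}

A \emph{repetition} is a sequence $c_1\ldots c_pc_1\ldots c_p$ with $p\geq 1$, and a sequence is \emph{nonrepetitive} if no block of consecutive terms is a repetition. Thue~\cite{Thue} constructed an infinite nonrepetitive sequence on three symbols. When each term must be taken from its own prescribed list, lists of size $4$ are enough. This was proved with the Local Lemma by Grytczuk, Przyby{\l}o, and Zhu~\cite{GPZ}, with entropy compression by Grytczuk, Kozik, and Micek~\cite{GKM}, and with a greedy strategy by Rosenfeld and Shen~\cite{RS}. A recent preprint of Rosenfeld~\cite{Ros} gives a computer-assisted proof for lists of size $3$.

The greedy strategy goes back to Miller~\cite{Miller}, and is in the spirit of the Erd\H{o}s--Selfridge potential~\cite{ES}. Every partly written forbidden block gets a weight, which grows geometrically and reaches $1$ when the block is complete. Each new symbol is chosen so that the total weight stays below $1$.

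We apply this strategy to trees. A vertex coloring of a graph $G$ is \emph{nonrepetitive} if no path of $G$ has a repetition as its color sequence. The \emph{Thue choice number} $\pi_l(G)$ is the least $\ell$ such that, whenever each vertex $v$ is given a list $L_v$ of $\ell$ colors, $G$ has a nonrepetitive coloring $\phi$ with $\phi(v)\in L_v$ for all $v$. See Wood~\cite{Wood} for a survey.

Without lists, four colors suffice for all trees~\cite{BGKNP}. In contrast, Fiorenzi, Ochem, Ossona de Mendez, and Zhu~\cite{FOOZ} found trees with arbitrarily large Thue choice number. Kozik and Micek~\cite{KM} gave an $O(\Delta^{1+\varepsilon})$ bound for trees of maximum degree $\Delta$, and Dujmovi\'c, Joret, Kozik, and Wood~\cite{DJKW} asked for a bound in terms of pathwidth. G\k{a}gol, Joret, Kozik, and Micek~\cite{GJKM} showed that there is no such bound for general graphs, already at pathwidth $2$. Their main theorem~\cite[Theorem~2]{GJKM} is that there is one for trees. We give a simpler proof of that theorem, which also lowers the bound from doubly exponential to linear.

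\begin{theorem}\label{thm:main}
If $T$ is a tree of pathwidth at most $k$, then $\pi_l(T)\leq 12k+8$.
\end{theorem}

The linear dependence cannot be improved, as the following quantitative form of the result of Fiorenzi {\it et al.}\ shows.

\begin{theorem}\label{thm:lower}
For each $\ell\geq 1$, some tree $T$ of pathwidth at most $\ell+2$ has $\pi_l(T)>\ell$.
\end{theorem}

The proof in~\cite{GJKM}, which is the only earlier one we know of, partitions the tree into paths arranged in $O(k)$ levels. It thins the lists twice per level and then colors from the remaining sublists. Most of the work lies in the thinning step, where a backtracking algorithm on sublists is analyzed by encoding and decoding its runs.

We keep three ideas from that proof: the partition into paths, the notion of a guard, and the idea of examining a repetition where it comes closest to the root. The new ingredient is a single kind of forbidden configuration, called a bad echo, that occurs in every repetition and can be weighted so that Miller's strategy handles all levels at once. Sublists, backtracking, and encoding are then replaced by one geometric series and the pigeonhole principle.

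Section~\ref{sec:def} fixes terminology. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and, independently, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Neither proof relies on an outside result.

\section{Definitions}\label{sec:def}

All graphs are finite, and $[n]=\{1,\ldots,n\}$. A \emph{path} is a nonempty sequence of distinct vertices in which consecutive vertices are adjacent. In particular, paths have a direction.

A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that every edge is contained in a bag and every vertex appears in a nonempty set of consecutive bags. It follows that the bags meeting a connected subgraph are consecutive. The \emph{pathwidth} is the least $k$ for which there is a path decomposition with all bags of size at most $k+1$.

In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and the \emph{height} of the tree is the largest depth. The \emph{ancestors} of $v$ are the vertices \emph{other than $v$} on the path from the root to $v$. A path is \emph{descending} if each of its vertices after the first is a child of the previous one.

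\section{Trees of bounded pathwidth}\label{sec:main}

We start with a rooted variant of~\cite[Lemma~4]{GJKM}, proved in the same way.

\begin{lemma}\label{lem:spines}
The vertices of a rooted tree $T$ of pathwidth at most $k$ can be partitioned into descending paths so that, for each vertex $v$, at most $2k$ of the paths contain an ancestor of $v$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $T$ is a single vertex, which has no ancestor. Otherwise, take a path decomposition with nonempty bags of size at most $k+1$, a vertex $x$ of the first bag, and a vertex $y$ of the last. Let $U$ be the set of vertices on the paths from the root to $x$ and to $y$. Split $U$ into at most two descending paths: the path to $x$, and what remains of the path to $y$.

Since $U$ is connected, it meets every bag, so each component of $T-U$ has pathwidth at most $k-1$. Root each component at its vertex of least depth and partition it by induction. Every ancestor of $v$ lies in $U$ or in the same component as $v$, so at most $2+2(k-1)$ paths contain one.
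\end{proof}

For the rest of this section, fix a tree $T$ of pathwidth at most $k$, a root, and a partition as in Lemma~\ref{lem:spines}. We call its paths \emph{spines}. If a spine $P$ contains ancestors of $y$, then the deepest of them is the \emph{guard of $y$ on $P$}. Thus every vertex has at most $2k$ guards.

List the spines by nondecreasing depth of their first vertices, and concatenate them to get a linear order $\prec$ on $V(T)$. If $y$ has a guard on $P$ and $y\notin P$, then the spine of $y$ starts deeper than that guard, so it is listed after $P$. Hence:
\begin{enumerate}[label=(\alph*),noitemsep]
\item if $y$ has a guard on $P$ and $y\notin P$, then all vertices of $P$ precede $y$;
\item all ancestors of $y$ precede $y$.
\end{enumerate}

Given a coloring $\phi$ of $T$, an \emph{echo} is a pair of paths $(x_1\ldots x_r,\ y_1\ldots y_r)$, not necessarily disjoint, such that
\begin{enumerate}[label=(\roman*),noitemsep]
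\item $y_1\ldots y_r$ is descending;
\item $x_1\ldots x_r$ runs, in either direction, along a spine on which $y_1$ has a guard $g$;
\item $x_i\prec y_i$ and $\phi(x_i)=\phi(y_i)$ for all $i\in[r]$.
\end{enumerate}
This echo has \emph{size} $r$ and \emph{ends} at $y_r$. Its \emph{offset} $d$ is the distance from $x_1$ to $g$, and it is \emph{bad} if $d<2r$. Informally, in a bad echo a descending path copies a long piece of a spine that starts near a guard.

\begin{lemma}\label{lem:greedy}
For any lists $L_v$ $(v\in V(T))$ of size $12k+8$, there is a coloring of $T$ from these lists with no bad echo.
\end{lemma}

Before proving the lemma, we check that such a coloring is nonrepetitive.

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:greedy})]
Let $\phi$ be given by Lemma~\ref{lem:greedy}, and suppose that a path $Q=v_1\ldots v_{2p}$ satisfies $\phi(v_i)=\phi(v_{i+p})$ for all $i\in[p]$. Let $v_a$ be the vertex of $Q$ of least depth, so that both $v_av_{a+1}\ldots v_{2p}$ and $v_av_{a-1}\ldots v_1$ are descending. The spine $P$ of $v_a$ contains at most one child of $v_a$. After possibly reversing $Q$, it therefore contains none of $v_1,\ldots,v_{a-1}$.

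Let $b$ be the largest index such that $v_b\in P$ and $b<a+p$. Then $v_a,\ldots,v_b$ all lie on $P$. Choose a half of $Q$ that contains at least half of these $b-a+1$ vertices, and let $r$ be the number it contains. Thus $b-a<2r$.

If the first half was chosen, then $a+r-1\leq p$, and we take the pair
\[
(v_av_{a+1}\ldots v_{a+r-1},\ \ v_{a+p}v_{a+p+1}\ldots v_{a+p+r-1}).
\]
Its second path is descending, and the guard of $v_{a+p}$ on $P$ is $v_b$ by the choice of $b$. The order condition in (iii) holds by (b).

If the second half was chosen, then $b-r+1>p$, and we take the pair
\[
(v_bv_{b-1}\ldots v_{b-r+1},\ \ v_{b-p}v_{b-p-1}\ldots v_{b-p-r+1}).
\]
Since $b-p<a$, its second path is descending and avoids $P$, and each vertex of that path has guard $v_a$ on $P$. The order condition in (iii) holds by (a).

In both cases the first path runs along $P$, and corresponding vertices have the same color because their indices differ by $p$. So the pair is an echo of size $r$. Its offset is the distance between $v_a$ and $v_b$, which is $b-a<2r$. The echo is bad, a contradiction.
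\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Give an echo of size $r$ and offset $d$ the \emph{weight} $2^{2r-d-1}$, and let $W(v)$ be the total weight of the echoes ending at $v$. A bad echo has weight at least $1$, so it suffices to achieve $W(v)<1$ for every $v$. By (i), (iii), and (b), an echo ending at $v$ involves only $v$ and vertices preceding it. We color the vertices in the order $\prec$, so that $W(v)$ is settled as soon as $v$ is colored.

No echo ends at the root, which gets any color from its list. Now let $v$ be the next vertex to be colored and let $u$ be its parent, for which we already have $W(u)<1$. Call a pair $(x_1\ldots x_r,\ y_1\ldots y_r)$ a \emph{candidate} if some choice of $\phi(v)\in L_v$ makes it an echo ending at $v$. Only one color does so, namely $\phi(x_r)$, which is already fixed because $x_r\prec v$. We bound the total weight of the candidates.

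A candidate of size $1$ is a pair $(x,v)$, where $x$ lies on the spine of one of the at most $2k$ guards of $v$. On that spine, one vertex is at distance $0$ from the guard, and at most two are at each distance $d\geq1$. These candidates therefore have total weight at most
\[
2k\Big(2+2\sum_{d\geq 1}2^{1-d}\Big)=12k.
\]

From a candidate of size $r\geq2$, delete the last vertex of both paths. This leaves an echo ending at $u$, with the same offset and a quarter of the weight. Each echo ending at $u$ arises from at most two candidates, since $y_r=v$ and $x_r$ is a neighbor of $x_{r-1}$ on its spine. These candidates therefore have total weight at most $2\cdot4\cdot W(u)<8$.

Altogether the candidates weigh less than $12k+8=|L_v|$, and each becomes an echo for exactly one color of $L_v$. By the pigeonhole principle, some choice of $\phi(v)\in L_v$ gives $W(v)<1$.
\end{proof}

\section{Trees with large Thue choice number}\label{sec:lower}

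We claim no novelty for the construction below. It yields the result of~\cite{FOOZ} with the height of the tree recorded, and the device of offering all possible lists also appears in~\cite[Section~3]{GJKM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\ell+1$ and let $q$ be large. Build a tree $T$ of height $m+1$ as follows. The root $v_0$ has list $[\ell]$, and each vertex of depth at most $m$ has one child with list $S$ for every $\ell$-subset $S$ of $[q]$. The root-to-leaf paths, in depth-first order, are the bags of a path decomposition, so $T$ has pathwidth at most $\ell+2$.

Let $\phi$ be any coloring from these lists, and let $c_0=\phi(v_0)$. The children of a non-leaf vertex miss fewer than $\ell$ colors of $[q]$. For each non-leaf vertex, mark one child of each color that appears on its children. Call a word in $[q]^m$ \emph{readable} if it is the color sequence of a descending path of marked vertices starting at a child of $v_0$. Choosing letters one at a time shows that at least $(q-\ell)^m$ words are readable.

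Pick $c_1,\ldots,c_m\in[q]$ independently and uniformly at random. Each of the words
\[
w_i=c_1\ldots c_i\,c_mc_{m-1}\ldots c_{i+1}\qquad(0\leq i\leq\ell)
\]
is uniformly distributed in $[q]^m$. So, with probability tending to $1$ as $q\to\infty$, all of them are readable and $c_0,\ldots,c_m$ are distinct. Fix such an outcome.

Let $v_1\ldots v_m$ be the marked path reading $w_\ell=c_1\ldots c_m$. Some child $z$ of $v_m$ has list $\{c_0,\ldots,c_{\ell-1}\}$, so $\phi(z)=c_i$ for some $i<\ell$. The marked path reading $w_i$ has the form $v_1\ldots v_iu_mu_{m-1}\ldots u_{i+1}$, and $u_m\neq v_{i+1}$ because $c_m\neq c_{i+1}$. Hence $u_{i+1}\ldots u_mv_iv_{i+1}\ldots v_mz$ is a path, and its colors form the repetition $c_{i+1}\ldots c_mc_i\,c_{i+1}\ldots c_mc_i$.
\end{proof}

\end{document}
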